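\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{exa*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The character module does not determine the\\ unramified cohomology of an algebraic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colliot-Th\'el\`ene asked for a formula for the unramified cohomology of an algebraic torus in terms of its Galois module of characters. We show that no such formula exists in any degree $n\geq 5$. For an explicit torus, a nonzero unramified class of degree $n$ is killed by an extension of the base field which induces an isomorphism of absolute Galois groups. The same conclusion holds for cohomological invariants of tori, and it holds in degree $4$ for the unramified cohomology of torsors under tori.
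\end{abstract}

\section{Introduction}

Let $T$ be an algebraic torus over a field $F$ of characteristic $0$ with absolute Galois group $\Gamma$. The torus is determined by the $\Gamma$-lattice $\widehat T$ of its characters, and one expects to read its birational invariants from this lattice. Among them are the unramified cohomology groups $H^n_{nr}(F(T),\Q/\Z(n-1))$. In \cite{CT95}, Colliot-Th\'el\`ene raised the problem of computing these groups in terms of $\widehat T$.

The answers in low degree use a flasque resolution $1\to S\to P\to T\to 1$. By work of Voskresenski\u{\i}, Colliot-Th\'el\`ene and Sansuc, the unramified Brauer group of $T$ modulo constants is $H^1(F,\widehat S)$, see \cite{CTS77}. Blinstein and Merkurjev \cite{BM13} identified $H^n_{nr}(F(T),\Q/\Z(n-1))$ with the group $\Inv^n(S,\Q/\Z(n-1))$ of cohomological invariants of $S$, and computed it for $n=3$. Demarche and Long \cite{DL25} obtained exact sequences for $n=4$ and $n=5$. Besides Galois cohomology groups, their sequences contain Chow groups and $K$-cohomology groups of the classifying space $BS$, which are not known in general. For algebraic $K$-theory, on the other hand, there is a formula in all degrees \cite{MP97,BCJR25}.

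We show that the problem has a negative answer. Call a field extension $F'/F$ a \emph{Galois equivalence} if the restriction map $\Gamma_{F'}\to\Gamma_F$ is bijective. Such an extension changes neither the character module nor the action on roots of unity. It preserves the cohomology of all lattices and all torsion Galois modules, and the cohomology of all tori in positive degree. Any group which is naturally expressed through these data is therefore invariant under Galois equivalences. This is the case for $H^n_{nr}(F(T),\Q/\Z(n-1))$ when $n\leq 3$ (Proposition \ref{low}).

\begin{thm*}
Let $n\geq 5$ and $F=\CC((t))((x_1))\cdots((x_n))$. There exist an $F$-torus $T$ of dimension $34$, split by $F(\sqrt{x_1},\dots,\sqrt{x_5})$, and a Galois equivalence $F'/F$ such that the restriction map
\[
H^n_{nr}(F(T),\Q/\Z(n-1))\longrightarrow H^n_{nr}(F'(T),\Q/\Z(n-1))
\]
is not injective. If $1\to S\to P\to T\to 1$ is a flasque resolution, then
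\[
\Inv^n(S,\Q/\Z(n-1))_{norm}\longrightarrow \Inv^n(S_{F'},\Q/\Z(n-1))_{norm}
\]
is not injective either.
\end{thm*}

One cannot recover a description by giving up compatibility with field extensions. In Theorem \ref{modules} we find two tori with the same absolute Galois group $\Gamma$ and the same character module whose mod $2$ unramified cohomologies are not isomorphic as $H^*(\Gamma,\Z/2)$-modules.

For tori, $n=4$ is now the only degree in which invariance under Galois equivalences is undecided. We do not settle this case, although we show in Section \ref{examples} that invariance fails in degree $4$ for torsors under tori. All our classes have order $2$, and we prove nothing new about odd torsion.

The class in the theorem is a single symbol. The main point is an identity between symbols of degree $4$ (Proposition \ref{identity}). Its hypotheses and its conclusion are relations in Galois cohomology, but its proof needs a rational point on an auxiliary variety. Such a point can be adjoined without changing the Galois group. Over the original field the identity fails, as we see by reduction to characteristic $2$.

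Several ideas in the proof come from earlier work. Making a symbol unramified by writing it in two ways is the method of Colliot-Th\'el\`ene and Ojanguren \cite{CTO89}. Products of unramified classes with a class of degree one were studied, following Gabber, by Benoist and Ottem \cite{BO20} and by Colliot-Th\'el\`ene \cite{CT19}. Detecting mod $p$ classes in residue characteristic $p$ goes back to Kato \cite{Kat82} and to Bloch and Esnault \cite{BE96}. Lemma \ref{norm} is a form of the classical lemma on norms from biquadratic extensions, see \cite{Wad86}.

\section{Preliminaries}

This section fixes notation and collects the results that we use. All fields have characteristic $0$.

\subsection{Algebraic tori}

We write $\bar F$ for an algebraic closure of a field $F$, and $\Gamma=\Gamma_F$ for its absolute Galois group. If $S$ is an $F$-torus, then $\widehat S$ is its character lattice and $S^\circ$ is the dual torus. A flasque resolution of a torus $T$ is an exact sequence $1\to S\to P\to T\to1$ with $P$ quasi-trivial and $S$ flasque. Every torus has one \cite{CTS77}.

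For $a\in F^*$, let $R_a$ be the two-dimensional torus of units of the \'etale algebra $F[X]/(X^2-a)$, and let $N_a:R_a\to\Gm$ be the norm. This map is surjective, and its kernel is a torus of dimension one.

\begin{lem}\label{equiv}
Let $F'/F$ be a Galois equivalence.
\begin{enumerate}
\item The extension $F'((x))/F((x))$ is a Galois equivalence.
\item For every $F$-torus $S$ and every $i\geq1$, the map $H^i(F,S)\to H^i(F',S)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from the decomposition $\Gamma_{F((x))}=\widehat\Z(1)\rtimes\Gamma_F$, which is compatible with extensions of $F$. For the second, the $\Gamma$-module $D=S(\bar F')/S(\bar F)$ is uniquely divisible, so it has no cohomology in positive degree. Moreover $D^\Gamma$ is divisible and $H^1(F,S)$ has finite exponent, so the boundary map $D^\Gamma\to H^1(F,S)$ is zero.
\end{proof}

\subsection{Unramified cohomology and cohomological invariants}

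Let $X$ be an integral $F$-variety. The group $H^n_{nr}(F(X),\Q/\Z(n-1))$ consists of the classes in $H^n(F(X),\Q/\Z(n-1))$ with trivial residue at every discrete valuation of $F(X)$ which is trivial on $F$. We write $H^n(E)$ and $H^n_{nr}(F(X))$ when the coefficients are $\Z/2$. By Voevodsky's theorem \cite{Voe03}, $H^n(E)$ is the $2$-torsion subgroup of $H^n(E,\Q/\Z(n-1))$ for every field $E$. This identification is compatible with residues, whence
\begin{equation}\label{twotorsion}
H^n_{nr}(F(X))=H^n_{nr}(F(X),\Q/\Z(n-1))[2].
\end{equation}

For a torus $S$, the group $\Inv^n(S,\Q/\Z(n-1))$ consists of the natural transformations $H^1(-,S)\to H^n(-,\Q/\Z(n-1))$ on field extensions of $F$. An invariant is normalized if it vanishes on the trivial torsor. We use two theorems of Blinstein and Merkurjev.

\begin{lem}[{\cite[Theorem 5.7]{BM13}}]\label{BM1}
Let $1\to S\to P\to T\to1$ be a flasque resolution. Evaluation at the generic fibre of $P\to T$ is an isomorphism
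\[
\Inv^n(S,\Q/\Z(n-1))\xrightarrow{\ \sim\ }H^n_{nr}(F(T),\Q/\Z(n-1)).
\]
\end{lem}

Under this isomorphism, the normalized invariants correspond to the classes which vanish at the identity of $T$.

\begin{lem}[{\cite[Theorem B]{BM13}}]\label{BM2}
For every $F$-torus $S$ there is a natural exact sequence
\begin{align*}
0\to \CH^2(BS)_{tors}\to H^1(F,S^\circ)\to{}& \Inv^3(S,\Q/\Z(2))_{norm}\\
\to{}& \mathrm{Sym}^2(\widehat S)^\Gamma/Dec\to H^2(F,S^\circ).
\end{align*}
\end{lem}

Here $\CH^2(BS)_{tors}$ and $Dec$ are the kernel and the image of $\CH^2(BS)\to\mathrm{Sym}^2(\widehat S)$.

The next lemma is needed only for Theorem \ref{modules}.

\begin{lem}\label{rigid}
Let $X$ be a smooth projective geometrically integral variety over a field $E$. Let $A$ be the henselization of $E[t]$ at $(t)$, and let $K$ be its fraction field. Every class in $H^j_{nr}(K(X))$ can be written uniquely as $\gamma_0+(t)\cup\gamma_1$, with $\gamma_0\in H^j_{nr}(E(X))$ and $\gamma_1\in H^{j-1}_{nr}(E(X))$.
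\end{lem}

\begin{proof}
Let $\mathcal H^j$ be the Zariski sheaf associated with $H^j_{\text{\'et}}(-,\Z/2)$. Its global sections on a smooth projective variety form the unramified cohomology. The localization sequence \cite[\S5]{Ros96} reads
\[
0\to H^0(X_A,\mathcal H^j)\to H^0(X_K,\mathcal H^j)\to H^0(X,\mathcal H^{j-1}),
\]
and $\gamma_1\mapsto(t)\cup\gamma_1$ is a section of the last map. The presheaf $\mathcal F(W)=H^0(X\times W,\mathcal H^j)$ on smooth $E$-schemes is homotopy invariant, has transfers and is killed by $2$. The rigidity theorem of Suslin and Voevodsky \cite[Theorem 4.4]{SV96} states that $\mathcal F(E)\to\mathcal F(A)$ is bijective for any such presheaf. Hence the first term is $H^0(X,\mathcal H^j)$.
\end{proof}

\subsection{Symbols}

In this subsection, $-1$ is a square in all fields. For $a_1,\dots,a_r\in E^*$, we write $(a_1,\dots,a_r)\in H^r(E)$ for the cup product of their square classes. It is symmetric and additive in each variable, and $(a,a)=(a,1-a)=0$. We use three standard facts.
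\begin{itemize}
\item[(S1)] The symbol $(a_1,\dots,a_r)$ is zero if and only if the Pfister form $\pf{a_1,\dots,a_r}$ is isotropic, if and only if $\pf{a_1,\dots,a_{r-1}}$ represents $a_r$ (\cite{EL72} and \cite{Voe03}). In particular, $(a,f)=0$ if and only if $f\in N_a(R_a(E))$.
\item[(S2)] If $(a,f)=(b,g)$, then there is $h\in E^*$ with $(a,f)=(a,h)=(b,h)=(b,g)$ (the common slot theorem \cite[III.4.13]{Lam05}).
\item[(S3)] Let $f_1,\dots,f_r$ be invertible functions on a smooth integral $F$-variety $X$. If $(f_1,\dots,f_r)$ vanishes in $H^r(F(X))$, then its value at every point of $X$ over every extension of $F$ vanishes.
\end{itemize}
To see (S3), choose local parameters at the point. They embed $F(X)$ in an iterated Laurent series field over the residue field, where each $f_i$ differs from its value by a square. The cohomology of a field injects into that of its Laurent series field.

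\begin{lem}\label{norm}
Suppose that $(a,b,m)=(c,d,m)=0$ in $H^3(E)$. Let $\beta\in H^j(E)$ be a class which vanishes over every finite extension of $E$ that splits both $(a,b)$ and $(c,d)$. Then $(m)\cup\beta=0$.
\end{lem}

\begin{proof}
We may assume that $m$ is not a square. By (S1), $m$ is the reduced norm of an element $q$ of the quaternion algebra $(a,b)$, and $q$ is not central. Let $r$ be its reduced trace. If a field extension contains a root $\xi$ of $X^2-rX+m$, then $q-\xi$ is a nonzero element of reduced norm $0$, so this extension splits $(a,b)$. In the same way we find a polynomial $Y^2-sY+m$ whose roots split $(c,d)$.

If $r=s=0$, put $L=E(\sqrt{-m})$. Then $m$ is a norm from $L$. Otherwise, after replacing $q$ by $-q$ if necessary, we have $r+s\neq0$. In this case put
\[
L=E[X,Y]/(X^2-rX+m,\ Y^2-sY+m).
\]
This algebra is \'etale because $m$ is not a square. The norm of $X+Y$ to the subalgebra generated by $X$ is $X^2+sX+m=(r+s)X$, so $N_{L/E}(X+Y)=(r+s)^2m$.

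In both cases $(m)=\mathrm{cor}_{L/E}(\eta)$ for some $\eta\in H^1(L)$, and each factor of $L$ splits the two quaternion algebras. Therefore $(m)\cup\beta=\mathrm{cor}_{L/E}(\eta\cup\beta_L)=0$.
\end{proof}

\section{Main results}

In Subsections \ref{sec:torus} to \ref{sec:nonzero}, we again assume that $-1$ is a square in all fields.

\subsection{A torus with an unramified symbol}\label{sec:torus}

Let $F$ be a field and let $x_1,\dots,x_5\in F^*$. For an extension $E/F$, consider the following relations in $H^2(E)$, with unknowns $y_1,\dots,y_8\in E^*$:
\begin{align*}
&\text{(R1)}\quad (x_1,y_2)=(x_2,y_1y_2), &&\text{(R5)}\quad (x_2,y_6)=(x_5,y_7),\\
&\text{(R2)}\quad (x_3,y_3)=(x_4,y_1y_3), &&\text{(R6)}\quad (x_4,y_6)=(x_5,y_8),\\
&\text{(R3)}\quad (x_1,y_3)=(x_2,y_4), &&\text{(R7)}\quad (x_1,y_7)=0,\\
&\text{(R4)}\quad (x_3,y_4y_5)=(x_4,y_4), &&\text{(R8)}\quad (x_3,y_8)=0.
\end{align*}
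We parametrize their solutions by a torus. Start from $\Gm^8$ with coordinates $y_1,\dots,y_8$. Each of the first six relations has the form $(a,f)=(b,g)$, where $a,b\in F^*$ and $f,g$ are characters of $\Gm^8$. For each of them, introduce variables $h\in\Gm$, $\xi\in R_a$, $\xi'\in R_b$, $\xi''\in R_{ab}$ and the equations
\[
N_a(\xi)=fh,\qquad N_b(\xi')=gh,\qquad N_{ab}(\xi'')=h.
\]
For (R7) and (R8), introduce $\xi_7\in R_{x_1}$, $\xi_8\in R_{x_3}$ and the equations $N_{x_1}(\xi_7)=y_7$, $N_{x_3}(\xi_8)=y_8$.

Let $T$ be the $F$-group defined by these twenty equations. It is an extension of $\Gm^{14}$ by a product of twenty one-dimensional tori. Hence $T$ is a torus of dimension $34$, split by $F(\sqrt{x_1},\dots,\sqrt{x_5})$. By (S1) and (S2), \emph{the image of $T(E)$ in $(E^*)^8$ is exactly the set of solutions of} (R1)--(R8).

Relations (R2) and (R4) can be written as $(x_4,y_1)=(x_3x_4,y_3)$ and $(x_3x_4,y_4)=(x_3,y_5)$. Together with (R3), they give four expressions for one symbol:
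\begin{equation}\label{sigma}
\sigma:=(x_1,x_4,y_1)=(x_1,x_3x_4,y_3)=(x_2,x_3x_4,y_4)=(x_2,x_3,y_5).
\end{equation}
We now regard the $y_i$ as characters of $T$ and put
\[
\Sigma:=\sigma\cup(y_6)=(x_2,x_3,y_5,y_6)\in H^4(F(T)).
\]

\begin{lem}\label{unram}
The classes $\sigma$ and $\Sigma$ are unramified.
\end{lem}

\begin{proof}
Let $w$ be a discrete valuation of $F(T)$ which is trivial on $F$, with residue field $\kappa$. If one of $x_1,\dots,x_4$ is a square in $\kappa$, then it is a square in the completion, and both classes vanish there by \eqref{sigma}.

Assume that none of them is a square in $\kappa$. The residue of (R4) shows that $(x_3x_4)^{w(y_4)}x_3^{w(y_5)}$ is a square in $\kappa$. If $w(y_5)$ were odd, then $x_3$ or $x_4$ would be a square, so $w(y_5)$ is even. The residue of (R7) shows that $w(y_7)$ is even, and then the residue of (R5) shows that $w(y_6)$ is even. Thus all entries of $(x_2,x_3,y_5,y_6)$ have even valuation.
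\end{proof}

\subsection{An identity between symbols}

\begin{defn*}
Let $E$ be a field and let $t\in E^*$. A \emph{$t$-configuration} in $E$ is a quadruple $z_1,z_2,z_3,z_4\in E$ such that
\[
z_2-z_1,\ z_3-z_2,\ z_4-z_3\in E^{*2}
\qquad\text{and}\qquad
z_3-z_1,\ z_4-z_1,\ z_4-z_2\in tE^{*2}.
\]
\end{defn*}

\begin{prop}\label{identity}
Let $E$ be a field which contains a $t$-configuration. Suppose that $x_1,\dots,x_4$, $y_1,\dots,y_5\in E^*$ satisfy {\rm(R1)--(R4)}, and that $(x_1,x_2)=(x_3,x_4)=0$. Then $(t)\cup\sigma=0$ in $H^4(E)$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{three}
\sigma=(tx_1,tx_3,y_3)+(tx_1,tx_4,y_2y_3)+(tx_2,tx_4,y_1y_2).
\end{equation}
Since $(tx_i,tx_j)=(x_i,x_j)+(t,x_ix_j)$, the right hand side is $A+(t)\cup B$, where
\begin{align*}
A&=(x_1,x_3,y_3)+(x_1,x_4,y_2y_3)+(x_2,x_4,y_1y_2)\\
 &=(x_1,x_3x_4,y_3)+(x_4)\cup\big[(x_1,y_2)+(x_2,y_1y_2)\big],\\
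B&=(x_1x_3,y_3)+(x_1x_4,y_2y_3)+(x_2x_4,y_1y_2)\\
 &=\big[(x_1,y_2)+(x_2,y_1y_2)\big]+\big[(x_3,y_3)+(x_4,y_1y_3)\big].
\end{align*}
The brackets vanish by (R1) and (R2). Hence $A=\sigma$ and $B=0$, which proves \eqref{three}.

Let $z_1,\dots,z_4$ be a $t$-configuration. Since $(x_1,x_2)=0$ and $z_2-z_1$ is a square, the affine conic $x_1u_1^2-x_2u_2^2=z_2-z_1$ has infinitely many $E$-points. The same holds for $x_3u_3^2-x_4u_4^2=z_4-z_3$. We can therefore choose $u_1,\dots,u_4\in E$ such that
\[
z:=z_1+x_1u_1^2=z_2+x_2u_2^2,\qquad z':=z_3+x_3u_3^2=z_4+x_4u_4^2
\]
and $\varepsilon:=z-z'\neq0$. Take $i\in\{1,2\}$ and $j\in\{3,4\}$, and put $d=z_i-z_j$. Then
\[
d\varepsilon=d^2+dx_iu_i^2-dx_ju_j^2
\]
is a nonzero value of $\pf{dx_i,dx_j}$, so $(d\varepsilon,dx_i,dx_j)=0$. The square class of $d$ is trivial for $(i,j)=(2,3)$, and is that of $t$ for the three other pairs. This gives
\[
(\varepsilon,x_2,x_3)=0,\qquad
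(t\varepsilon,tx_1,tx_3)=(t\varepsilon,tx_1,tx_4)=(t\varepsilon,tx_2,tx_4)=0.
\]
The first equality and \eqref{sigma} imply $(\varepsilon)\cup\sigma=0$. The other three and \eqref{three} imply $(t\varepsilon)\cup\sigma=0$. Adding these, we obtain $(t)\cup\sigma=0$.
\end{proof}

The role of (R5)--(R8) is to remove the hypothesis $(x_1,x_2)=(x_3,x_4)=0$, at the cost of one degree.

\begin{prop}\label{zero}
Let $F$ be a field which contains a $t$-configuration, and let $T$ be the torus attached to any $x_1,\dots,x_5\in F^*$. Then $(t)\cup\Sigma=0$ in $H^5(F(T))$.
\end{prop}

\begin{proof}
By (R5)--(R8), we have in $H^3(F(T))$
\[
(x_1,x_2,y_6)=(x_1,x_5,y_7)=0,\qquad (x_3,x_4,y_6)=(x_3,x_5,y_8)=0.
\]
By Proposition \ref{identity}, the class $\beta=(t)\cup\sigma$ vanishes over every extension of $F(T)$ which splits $(x_1,x_2)$ and $(x_3,x_4)$. We conclude by Lemma \ref{norm} with $m=y_6$.
\end{proof}

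\subsection{Non-vanishing over Laurent series fields}\label{sec:nonzero}

\begin{prop}\label{nonzero}
Let $k$ be a field, let $n\geq5$ and let $F=k((t))((x_1))\cdots((x_n))$. Then the class
\[
\theta_n:=(t)\cup\Sigma\cup(x_6,\dots,x_n)\in H^n(F(T))
\]
is nonzero. For $n=5$, the last factor is omitted.
\end{prop}

\begin{proof}
By (S3), it is enough to find a point of $T$, over some extension of $F$, at which $\theta_n$ does not vanish. We first solve (R1)--(R8) in a valued field of residue characteristic $2$.

Extend the $2$-adic valuation of $\Q$ to $k$, and let $\kappa$ be the residue field. Take independent variables $g,\lambda,\mu,c_0,c_5,\dots,c_n$ over $k$. Let $\Omega$ be the henselization of the field that they generate, for the Gauss valuation. Its residue field is the rational function field over $\kappa$ in the same variables. Let $\mathcal O$ be its valuation ring, with maximal ideal $\mathfrak m$.

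For $c\in\mathcal O$, put $[c]=1+4c\in\mathcal O^*$. If $c\in\mathfrak m$, then $X^2+X=c$ has a solution by Hensel's lemma, so $[c]=(1+2X)^2$ is a square. It follows that the square class of $[c]$ depends only on $c$ modulo $\mathfrak m$, and is additive in $c$. For $c\in\mathcal O^*$, the Steinberg relation gives $(c,[c])=(-4c,1+4c)=0$. Therefore
\[
(\lambda,[\lambda c])+(1-\lambda,[(1-\lambda)c])=(c,[\lambda c])+(c,[(1-\lambda)c])=(c,[c])=0.
\]
The same computation applies to $\mu$. Thus, for all $c\in\mathcal O^*$,
\begin{equation}\label{link}
(\lambda,[\lambda c])=(1-\lambda,[(1-\lambda)c]),\qquad (\mu,[\mu c])=(1-\mu,[(1-\mu)c]).
\end{equation}

Put
\[
c_1=\lambda,\quad c_2=1-\lambda,\quad c_3=\mu,\quad c_4=1-\mu,\quad g'=\frac{(1-\lambda)\mu}{\lambda(1-\mu)}\,g,
\]
and
\begin{gather*}
y_1=[g],\quad y_2=[\lambda g],\quad y_3=[\mu g],\quad y_4=[(1-\mu)g'],\quad y_5=[g'],\\
y_6=c_5,\quad y_7=c_2,\quad y_8=c_4.
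\end{gather*}
We claim that (R1)--(R8) hold in $H^2(\Omega)$, with $c_i$ in place of $x_i$. Since $2\in\mathfrak m$, we have modulo squares
\[
y_1y_2\equiv[(1-\lambda)g],\qquad y_1y_3\equiv[(1-\mu)g],\qquad y_4y_5\equiv[\mu g'].
\]
So (R1) and (R3) are the first equality of \eqref{link}, for $c=g$ and for $c=\mu g/\lambda$. Likewise, (R2) and (R4) are the second equality, for $c=g$ and for $c=g'$. Relations (R5) and (R6) hold by symmetry of the symbol, and (R7) and (R8) are Steinberg relations. This proves the claim.

Let $\Omega'=\Omega((s_0))((s_1))\cdots((s_n))$. Substituting one variable at a time, we obtain an embedding
\[
F\hookrightarrow\Omega',\qquad t\mapsto c_0s_0^2,\quad x_i\mapsto c_is_i^2 .
\]
The relations (R1)--(R8) depend only on square classes, so $(y_1,\dots,y_8)$ lifts to a point of $T(\Omega')$. By the first expression in \eqref{sigma}, the value of $\theta_n$ at this point is the image of
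\begin{equation}\label{value}
([g],c_0,\lambda,1-\mu,c_5,\dots,c_n)\in H^n(\Omega).
\end{equation}
As $H^n(\Omega)\to H^n(\Omega')$ is injective, it remains to show that \eqref{value} is nonzero.

Write $b_1,\dots,b_{n-1}$ for $c_0,\lambda,1-\mu,c_5,\dots,c_n$, and put $b_I=\prod_{i\in I}b_i$. The binary form $\varphi(X,Y)=X^2+XY-gY^2$ is isometric to $\pf{[g]}$ over $\Omega$. Hence the Pfister form attached to \eqref{value} is
\[
\sum_{I\subset\{1,\dots,n-1\}}b_I\,\varphi(X_I,Y_I).
\]
Suppose that it has a nontrivial zero. Scale this zero so that its coordinates lie in $\mathcal O$ and one of them is a unit. After reducing modulo $\mathfrak m$ and clearing denominators, we get a nontrivial zero in the polynomial ring $\kappa(g)[b_1,\dots,b_{n-1}]$.

The form $\varphi$ is anisotropic over $\kappa(g)$, because $X^2+X-g$ has no root in this field. So, for the lexicographic order, the leading monomial of $\varphi(X_I,Y_I)$ is a square whenever $(X_I,Y_I)\neq(0,0)$. The nonzero terms $b_I\varphi(X_I,Y_I)$ then have pairwise distinct leading monomials, and their sum cannot vanish. The Pfister form is thus anisotropic, and \eqref{value} is nonzero by (S1).
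\end{proof}

\subsection{Unramified cohomology and cohomological invariants of tori}

\begin{lem}\label{field}
There is a Galois equivalence $k'/\CC((t))$ such that $k'$ contains a $t$-configuration.
\end{lem}

\begin{proof}
Let $k_0=\CC((t))$, let $a,b,c$ be independent variables, and put
\[
k_1=k_0(a,b,c)\left(\sqrt{t(a^2+b^2)},\ \sqrt{t(b^2+c^2)},\ \sqrt{t(a^2+b^2+c^2)}\right).
\]
The quadruple $0,\ a^2,\ a^2+b^2,\ a^2+b^2+c^2$ is a $t$-configuration in $k_1$. The three polynomials under the square roots are squarefree and pairwise coprime, so they remain independent modulo squares in $\bar k_0(a,b,c)$. Hence $k_0$ is algebraically closed in $k_1$, and $\Gamma_{k_1}\to\Gamma_{k_0}\cong\widehat\Z$ is surjective.

Choose $\gamma\in\Gamma_{k_1}$ above $1\in\widehat\Z$, and let $k'\subset\bar k_1$ be its fixed field. The homomorphism $\widehat\Z\to\Gamma_{k'}$ sending $1$ to $\gamma$ is surjective, and its composite with $\Gamma_{k'}\to\Gamma_{k_0}$ is bijective. Therefore $\Gamma_{k'}\to\Gamma_{k_0}$ is bijective.
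\end{proof}

We can now prove the theorem of the Introduction.

\begin{thm}\label{main}
Let $n\geq5$, let $k'$ be as in Lemma \ref{field}, and put
\[
F=\CC((t))((x_1))\cdots((x_n)),\qquad F'=k'((x_1))\cdots((x_n)).
\]
Let $T$ be the $F$-torus of Subsection \ref{sec:torus}, with a flasque resolution $1\to S\to P\to T\to1$. Then $F'/F$ is a Galois equivalence, and neither of the maps
\begin{align*}
H^n_{nr}(F(T),\Q/\Z(n-1))&\longrightarrow H^n_{nr}(F'(T),\Q/\Z(n-1)),\\
\Inv^n(S,\Q/\Z(n-1))_{norm}&\longrightarrow \Inv^n(S_{F'},\Q/\Z(n-1))_{norm}
\end{align*}
is injective.
\end{thm}

\begin{proof}
The extension is a Galois equivalence by Lemma \ref{equiv}. The class $\theta_n$ is unramified by Lemma \ref{unram}. It is nonzero over $F(T)$ by Proposition \ref{nonzero}, and it vanishes over $F'(T)$ by Proposition \ref{zero}. By \eqref{twotorsion}, it is a nonzero element of the kernel of the first map.

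The class $\theta_n$ vanishes at the identity of $T$, where $y_5=1$. The assertion on the second map then follows from Lemma \ref{BM1}, whose isomorphism commutes with extension of the base field.
\end{proof}

Next we compare two tori without using a map between their base fields. Let $E=\CC((x_1))\cdots((x_5))$, and let $F_1$ be the fraction field of the henselization of $E[t]$ at $(t)$. Let $F_2=k'((x_1))\cdots((x_5))$. Both fields contain $\CC$, and their algebraic closures are generated by the roots of $t,x_1,\dots,x_5$. Kummer theory identifies both absolute Galois groups with $\Gamma=\widehat\Z(1)^6$. Under this identification, the tori $T_1$ and $T_2$ attached to $x_1,\dots,x_5$ over $F_1$ and $F_2$ have the same character module.

\begin{thm}\label{modules}
The $H^*(\Gamma,\Z/2)$-modules $H^*_{nr}(F_1(T_1))$ and $H^*_{nr}(F_2(T_2))$ are not isomorphic.
\end{thm}

\begin{proof}
The torus $T_1$ is defined over $E$. Lemma \ref{rigid}, applied to a smooth projective model, shows that every element of $H^*_{nr}(F_1(T_1))$ which is killed by $(t)$ is a multiple of $(t)$.

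In $H^*_{nr}(F_2(T_2))$, the class $\Sigma$ is killed by $(t)$, by Proposition \ref{zero}. Now apply Proposition \ref{nonzero} with $k$ an algebraic closure of $k'$, and with a new variable $t'$ in place of $t$. It shows that $\Sigma$ remains nonzero after extending scalars from $F_2$ to $k((t'))((x_1))\cdots((x_5))$. Since $t$ is a square in this field, $\Sigma$ is not a multiple of $(t)$.
\end{proof}

For comparison, we record what the known formulas give in low degree.

\begin{prop}\label{low}
Let $F'/F$ be any Galois equivalence and let $T$ be any $F$-torus. For $1\leq n\leq3$, the map $H^n_{nr}(F(T),\Q/\Z(n-1))\to H^n_{nr}(F'(T),\Q/\Z(n-1))$ is bijective.
\end{prop}

\begin{proof}
The constant classes are the same over both fields. Let $1\to S\to P\to T\to1$ be a flasque resolution. Modulo constants, the group is zero for $n=1$ and is $H^1(F,\widehat S)$ for $n=2$.

Let $n=3$. Let $U$ be an open subset of a representation of $S$ such that $U/S$ approximates $BS$. The group $K_0(U/S)$ is generated by the representations of $S$, and $c_2:K_0(U/S)\to\CH^2(U/S)$ is surjective \cite[Example 15.3.6]{Ful98}. The representation ring is $\Z[\widehat S]^\Gamma$ over both fields. Hence $\CH^2(BS)\to\CH^2(BS_{F'})$ is surjective. So the two groups $Dec$ coincide, and the map on torsion subgroups is surjective. The result follows from Lemmas \ref{equiv}, \ref{BM1} and \ref{BM2} by the five lemma.
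\end{proof}

\section{Examples}\label{examples}

We end with a variant in degree $4$ and two illustrations of the main theorem.

\begin{exa*}
A torsor under a torus for which invariance fails in degree $4$.
\end{exa*}

Let $F=\CC((t))((x_1))\cdots((x_4))$ and $F'=k'((x_1))\cdots((x_4))$, with $k'$ as in Lemma \ref{field}. Let $T_0$ be the torus built as in Subsection \ref{sec:torus} from the variables $y_1,\dots,y_5$ and the relations (R1)--(R4) alone. It has dimension $21$. The variety
\[
Z=T_0\times\{\xi\in R_{x_1}: N_{x_1}(\xi)=x_2\}\times\{\xi\in R_{x_3}: N_{x_3}(\xi)=x_4\}
\]
is a torsor under a torus of dimension $23$.

\begin{prop}
The extension $F'/F$ is a Galois equivalence, and the map
\[
H^4_{nr}(F(Z),\Q/\Z(3))\longrightarrow H^4_{nr}(F'(Z),\Q/\Z(3))
\]
is not injective.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{equiv}. Consider the class $(t)\cup\sigma=(t,x_2,x_3,y_5)$. It is unramified, because the proof of Lemma \ref{unram} for $\sigma$ uses only (R2)--(R4). The symbols $(x_1,x_2)$ and $(x_3,x_4)$ vanish over $F'(Z)$, so the class vanishes over $F'(Z)$ by Proposition \ref{identity}.

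In the proof of Proposition \ref{nonzero}, we have $(c_1,c_2)=(c_3,c_4)=0$. The solution $(y_1,\dots,y_5)$ found there therefore lifts to a point of $Z(\Omega')$. The value of $(t)\cup\sigma$ at this point is $([g],c_0,\lambda,1-\mu)$, which is a factor of the nonzero symbol \eqref{value}. We conclude by (S3) and \eqref{twotorsion}.
\end{proof}

\begin{exa*}
Fields with and without $t$-configurations.
\end{exa*}

One can see directly that $\CC((t))$ contains no $t$-configuration. In the complete graph on $\{1,2,3,4\}$, the edges $ij$ for which $z_i-z_j$ has even valuation would form the path $1,2,3,4$. Those with odd valuation would form the path $3,1,4,2$. Each path passes through all the vertices. By the ultrametric inequality, the least valuation of a difference is attained on both paths, so it would be both even and odd.

On the other hand, for fixed $t$ the $t$-configurations are parametrized by a geometrically integral variety, as in the proof of Lemma \ref{field}. They therefore exist in every pseudo-algebraically closed field. By the Lang--Weil estimates and Hensel's lemma, they also exist in every $\ell$-adic field with $\ell$ large enough, for every unit $t$. If $k$ is such an $\ell$-adic field containing $\sqrt{-1}$, with uniformizer $x_1$, then $(t)\cup\Sigma=0$ for the torus $T$ over the higher local field $k((x_2))\cdots((x_5))$.

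\begin{exa*}
The coniveau filtration of a torus.
\end{exa*}

Take $n=5$ in Theorem \ref{main}. The Hochschild--Serre spectral sequence shows that $H^*_{\text{\'et}}(T,\Z/2)\to H^*_{\text{\'et}}(T_{F'},\Z/2)$ is an isomorphism of finite groups. The symbol $(t,x_2,x_3,y_5,y_6)$ defines a class in $H^5_{\text{\'et}}(T,\Z/2)$. This class is supported on a divisor over $F'$, but not over $F$. Consequently the image of $H^5_{\text{\'et}}(T,\Z/2)$ in the cohomology of the function field has strictly smaller order over $F'$ than over $F$. Thus even the order of the part generated by \'etale cohomology is not a function of the character module.

\begin{thebibliography}{BCJR25}

\bibitem[BCJR25]{BCJR25} Q. Bai, S. Carmeli, B. Juran and F. Riedel, \emph{On the $K$-theory of algebraic tori}, arXiv:2507.12954.

\bibitem[BE96]{BE96} S. Bloch and H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996), 303--314.

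\bibitem[BM13]{BM13} S. Blinstein and A. Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory 7 (2013), 1643--1684.

\bibitem[BO20]{BO20} O. Benoist and J. C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. 95 (2020), 27--35.

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. 58, Part 1, Amer. Math. Soc., 1995, 1--64.

\bibitem[CT19]{CT19} J.-L. Colliot-Th\'el\`ene, \emph{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, Manuscripta Math. 160 (2019), 561--565.

\bibitem[CTO89]{CTO89} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. 97 (1989), 141--158.

\bibitem[CTS77]{CTS77} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 175--229.

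\bibitem[DL25]{DL25} C. Demarche and H. Long, \emph{Degree $4$ cohomological invariants of algebraic tori}, arXiv:2510.09552.

\bibitem[EL72]{EL72} R. Elman and T. Y. Lam, \emph{Pfister forms and $K$-theory of fields}, J. Algebra 23 (1972), 181--213.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Kat82]{Kat82} K. Kato, \emph{Galois cohomology of complete discrete valuation fields}, Lecture Notes in Math. 967, Springer, 1982, 215--238.

\bibitem[Lam05]{Lam05} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[MP97]{MP97} A. Merkurjev and I. Panin, \emph{$K$-theory of algebraic tori and toric varieties}, $K$-Theory 12 (1997), 101--143.

\bibitem[Ros96]{Ros96} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem[SV96]{SV96} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996), 61--94.

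\bibitem[Voe03]{Voe03} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 59--104.

\bibitem[Wad86]{Wad86} A. R. Wadsworth, \emph{Merkurjev's elementary proof of Merkurjev's theorem}, Contemp. Math. 55, Part II, Amer. Math. Soc., 1986, 741--776.

\end{thebibliography}

\end{document}
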